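\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\ve{\varepsilon}
\def\les{\lesssim}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\N{\mathcal N}

\begin{document}
\title{Shock formation for 3D steady supersonic flows with general short pulse data: a short proof by a contact transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Xin and Yin proved that nontrivial short pulse data for the 3D steady supersonic potential equation always produce a shock. We give a short proof of this theorem. An explicit contact transformation turns the potential equation into a scalar equation whose solution stays regular up to the shock. One weighted energy inequality, with one multiplier and no loss of derivatives, controls this solution. The estimates use no optical function, descent scheme or Nash--Moser iteration, and no non-degeneracy condition is imposed. We also locate the shock up to an error of the order of the pulse width. This shows that, at points of maximal compression, the bound of Ding, Xin and Yin for the shock distance must in general be read up to a factor $1+o(1)$.
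\end{abstract}

\noindent{\bf Keywords:} Supersonic flow, potential equation, short pulse data, shock formation, contact transformation

\smallskip
\noindent{\bf Mathematical Subject Classification:} 35L05, 35L67, 35L72

\tableofcontents

\section{Introduction}\label{S1}

Consider a steady, isentropic and irrotational flow in $\mathbb R^3$ with pressure $p=A\rho^\gamma$, $\gamma>1$, and sonic speed $c=\sqrt{p'(\rho)}$. The velocity has the form $v=\p_x\Phi$, and the Euler equations reduce to
\begin{equation}\label{pot}
\sum_{i,j=1}^3(v_iv_j-c^2\delta_{ij})\p_{x^i}\p_{x^j}\Phi=0,\qquad
c^2=c_0^2-\frac{\gamma-1}2\big(|v|^2-q_0^2\big).
\end{equation}
The background flow has density $\rho_0>0$ and velocity $(0,0,q_0)$, where $q_0>c_0=c(\rho_0)$. Put $M_0=q_0/c_0$ and $\A=(M_0^2-1)^{-1/2}$. Near this state, \eqref{pot} is hyperbolic with time variable $t=\A x^3$.

Write $(x^1,x^2)=r\omega$ with $\omega=(\cos\theta,\sin\theta)\in\mathbb S$. The short pulse boundary data are
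\begin{equation}\label{data}
\Phi|_{x^3=0}=\delta^\nu\Phi_0\Big(\frac{r-1}\delta,\omega\Big),\qquad
\p_{x^3}\Phi|_{x^3=0}=q_0+\delta^{\nu-1}\Phi_1\Big(\frac{r-1}\delta,\omega\Big),
\end{equation}
where $1<\nu<2$ and $\Phi_0,\Phi_1\in C_0^\infty((-1,0)\times\mathbb S)$. Data of this type go back to Christodoulou \cite{Ch2}. Miao and Yu \cite{MY} used them to produce shocks under compatibility conditions, and Ding, Xin and Yin \cite{DXY} treated \eqref{pot}--\eqref{data} without such conditions.

For $\sigma=\pm1$, define
\begin{equation}\label{xs}
\C_\sigma=\sigma\p_s\Phi_1-\A\p_s^2\Phi_0,\qquad
x_\sigma(s,\omega)=\delta^{2-\nu}\frac{4c_0}{(\gamma+1)\,\C_\sigma(s,\omega)}\Big(1-\frac1{M_0^2}\Big)^{3/2},
\end{equation}
the latter at the points where $\C_\sigma>0$. Let $\bar x_\sigma$ be the value of $x_\sigma$ at a maximum point of $\C_\sigma$. Each $\C_\sigma$ has zero integral in $s$, and the two vanish identically together only for trivial data. Nontrivial data therefore satisfy at least one of the conditions
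\[
\text{(A)}\quad\max\C_+>0,\qquad\qquad\text{(B)}\quad\max\C_->0.
\]

Let $g$ be the principal symbol of \eqref{pot}, regarded as a quadratic form on covectors. As in \cite{Ch1,DXY}, the optical function $\mathfrak u$ and the inverse foliation density $\mu$ are defined by
\begin{equation}\label{mu}
g(d\mathfrak u,d\mathfrak u)=0,\qquad \mathfrak u=t-\sigma(r-1)\ \text{ on }t=5\delta,\qquad
\mu=\frac{g(dt,dt)}{g(dt,d\mathfrak u)}>0.
\end{equation}
The level sets of $\mathfrak u$ are the outgoing ($\sigma=1$) or incoming ($\sigma=-1$) characteristic surfaces, and $\mu\to0$ expresses their collapse. We prove the following sharpened form of \cite[Theorem 1.1]{DXY}.

\begin{theorem}\label{main}
Let $(\Phi_0,\Phi_1)\not\equiv0$ and $1<\nu<2$. Take $\sigma=1$ in case {\rm(A)} and $\sigma=-1$ in case {\rm(B)}. For small $\delta>0$, the solution of \eqref{pot}--\eqref{data} forms a shock at the $x^3$-distance
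\begin{equation}\label{X}
X_\sigma=\bar x_\sigma+\frac{\sigma\A}4\,\bar x_\sigma^2+O(\delta).
\end{equation}
More precisely, the solution is smooth in a domain of determinacy of the data which contains
\[
\mathcal D_\sigma=\{0\le x^3<X_\sigma,\ \ \sigma(r-1)\ge\A x^3-3\delta\},
\]
and it has the following properties.
\begin{enumerate}
\item[\rm(i)] $|v-(0,0,q_0)|+|\rho-\rho_0|\les\delta^{\nu-1}$ in $\mathcal D_\sigma$.
\item[\rm(ii)] Along some curve in $\mathcal D_\sigma$, lying within $O(\delta)$ of the cone $r=1+\sigma\A x^3$, one has $|\p_rv|\to\infty$, $|\p_r\rho|\to\infty$ and $\mu\to0$ as $x^3\uparrow X_\sigma$.
\end{enumerate}
In particular, fix any $(s_0,\omega_0)$ with $\C_\sigma(s_0,\omega_0)>0$. If it is not a maximum point of $\C_\sigma$, then for small $\delta$ the shock forms strictly before $x_\sigma(s_0,\omega_0)$. If it is a maximum point, the shock forms at $(1+o(1))\,x_\sigma(s_0,\omega_0)$.
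\end{theorem}

\begin{remark}\label{endpoint}
The numbers $x_\pm(s_0,\omega_0)$ are the distances $x^3_*$ and $\tilde x^3_*$ of \cite{DXY}, and {\rm(i)--(ii)} is the meaning given there to shock formation \cite[Remarks 1.1, 1.3 and 1.5]{DXY}. The theorem in \cite{DXY} says ``before'' at maximum points as well. Taken literally, this is false. Indeed, let $\nu>3/2$ and $\Phi_1=-\A\p_s\Phi_0\not\equiv0$. Then $\C_-\equiv0$, and $X_+>\bar x_+$ because $\bar x_+^2\gg\delta$. By Proposition \ref{life}, the solution is smooth in the whole slab $0\le x^3<X_+$.

So the factor $1+o(1)$ cannot be dropped in general. The same factor arises from the remainders in the formula for $\mu$ in \cite[Remark 1.5]{DXY}, and the sequel \cite{DXY2} states its analogous bound as a $\limsup$. For $\nu\le3/2$, formula \eqref{X} does not decide the sign of $X_\sigma-\bar x_\sigma$.
\end{remark}

\begin{remark}
Earlier proofs of shock formation without symmetry rely on heavier tools. Alinhac \cite{A1,A2} solves a blowup system, which includes an eikonal equation, by Nash--Moser iteration under a non-degeneracy condition. Christodoulou's method \cite{Ch1}, followed in \cite{Sp,MY,DXY,DXY2}, needs no such condition. It requires renormalized top order estimates for the characteristic surfaces, energies that may blow up, and a descent scheme. The recent work \cite{KWYY} takes estimates of this kind as its input. Shkoller and Vicol \cite{SV} avoid derivative loss for generic data by estimating the characteristic geometry together with differentiated Riemann variables. Here only one scalar function is estimated, and $\mathfrak u$ enters only after the blowup has been proved.
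\end{remark}

We next describe the two ideas of the proof. After rescaling, each of the two pulses is governed by a perturbation of
\[
2(\psi_{\tau\xi}+\psi_\xi\psi_{\xi\xi})-\psi_{yy}=0.
\]

\medskip
\noindent$\bullet$ {\bf An explicit contact transformation.}
Put $u=\xi-\tau\psi_\xi$, $W=\psi-\frac\tau2\psi_\xi^2$ and $J=\p\xi/\p u=1+\tau W_{uu}$. After multiplication by $J$, the equation becomes
\[
2W_{\tau u}-JW_{yy}+\tau W_{uy}^2=0.
\]
No negative power of $J$ occurs, while $\psi_{\xi\xi}=W_{uu}/J$ blows up when $J$ reaches zero.

The coordinate $u$ was used by Grava, Klein and Eggers \cite{GKE} for the dispersionless KP equation, following a related transformation of Manakov and Santini \cite{MS}. They observed numerically that the transformed solution stays regular. Contact transformations of second order equations are classical (see \cite{Ly}). The view of blowup as the degeneration of a change of variables is that of Alinhac's geometric blowup \cite{A1,A2}.

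\medskip
\noindent$\bullet$ {\bf An energy inequality that is uniform as $J\to0$.}
The linearized operator is close to $2\p_\tau\p_u-J\p_y^2$, and $\p_\tau J<0$ where $J$ is small. Thanks to this sign, the usual exponentially weighted energy identity controls all first derivatives in spacetime $L^2$, with no weight in $J$. The same sign underlies Alinhac's energy inequality \cite{A1,A2} and Christodoulou's coercive spacetime integral \cite{Ch1}. In our setting the coefficients depend only on the derivatives of $W$ of order at most two, so this one inequality closes the nonlinear estimates.

\medskip
Section \ref{S2} treats the local solution and derives the equation for $W$. Section \ref{S3} contains the energy estimate, and Section \ref{S4} proves Theorem \ref{main} for both signs at once. Section \ref{S5} identifies the lifespan in the whole slab, and is needed only for Remark \ref{endpoint}.

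\medskip
\noindent{\bf Notations.} We set
\[
\ve=\delta^{\nu-1},\qquad\eta=\delta^{2-\nu},\qquad h=\sqrt\ve\,\eta,\qquad
\kappa=\frac{\gamma+1}{2c_0}(\A M_0)^3=\frac{\gamma+1}{2c_0}\Big(1-\frac1{M_0^2}\Big)^{-3/2},
\]
so that $\delta=\ve\eta$. Repeated indices $i,j,k$ are summed over $0,1,2$. The symbol $\p$ stands for the three coordinate derivatives in the variables in which a function is written, and $C^k$ norms involve all three. Constants in $\les$ and $O(\cdot)$ are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. Smoothness in $\ve$, $\sqrt\ve$ or $\eta$ includes smoothness at the value $0$.

\section{Some preliminaries}\label{S2}

\subsection{Basic properties of the local solution}

Put $\phi=\kappa(\Phi-q_0x^3)$, a function of $(t,x^1,x^2)$. After division by $c^2$, \eqref{pot} is a quasilinear wave equation for $\phi$. Its coefficients depend only on $\p\phi$, and equal those of $\p_t^2-\Delta$ at $\p\phi=0$. We use the classical local theory (see \cite[Chapter 2]{Ma} and \cite[Chapter VI]{Ho}) in the following form, where $\ve_0>0$ is a small fixed constant.

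\begin{itemize}
\item[(H)] Smooth compactly supported data with $|\p\phi|\le\ve_0/2$ have a smooth solution on a time interval whose length is bounded below in terms of the $H^3$ norm of $\p\phi$. The solution continues as long as $|\p\phi|\le\ve_0$ and $\p^2\phi$ stays bounded, and its support spreads with speed at most $1$. Smooth solutions are unique in a domain of determinacy, that is, a region whose lateral boundary is spacelike and is crossed outward by future timelike curves.
\end{itemize}

Introduce the fast variables
\[
T=\frac t\delta,\qquad S=\frac{r-1}\delta,\qquad\phi=\delta^\nu f(T,S,\theta),\qquad
\nabla=(\nabla_0,\nabla_1,\nabla_2)=(\p_T,\p_S,\delta\p_\theta).
\]
We shall only meet $T\les\ve^{-1}$ and $|S|\le T+2$, where $r=1+O(\eta)$. Since $(\phi_t,\phi_r,\phi_\theta)=\ve\nabla f$, the equation in polar coordinates reads
\begin{equation}\label{f}
G^{ij}(r,\ve\nabla f)\nabla_i\nabla_jf=\delta B^i(r,\ve\nabla f)\nabla_if,\qquad
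(f,f_T)|_{T=0}=\kappa(\Phi_0,\A^{-1}\Phi_1).
\end{equation}
Here $G$ and $B$ are smooth, $G(r,0)=\operatorname{diag}(1,-1,-r^{-2})$ and $B(r,0)=(0,r^{-1},0)$.

We need only one property of the nonlinearity:
\begin{equation}\label{gn}
G^{ij}(r,yn)n_in_j=2y+O(y^2),\qquad n=(1,-\sigma,0).
\end{equation}
To check it, note that $\ve\nabla f=yn$ means $v_3=q_0+\A y/\kappa$, $v_r=-\sigma y/\kappa$ and $v_\theta=0$. Let $e=\A M_0y/(\kappa c_0)$. Since $1+\A^2=\A^2M_0^2$, the left side of \eqref{gn} equals
\[
\frac{(\A v_3-\sigma v_r)^2}{c^2}-(1+\A^2)
=\A^2M_0^2\Big(\frac{(1+e)^2}{1-(\gamma-1)e+O(y^2)}-1\Big)=(\gamma+1)\A^2M_0^2e+O(y^2).
\]
This is $2y+O(y^2)$ by the choice of $\kappa$.

The vector $U=\nabla f$ solves the symmetric hyperbolic system
\[
G^{00}\nabla_0U_0+2G^{0p}\nabla_pU_0+G^{pq}\nabla_pU_q=\delta B^iU_i,\qquad
-G^{pq}\nabla_0U_p+G^{pq}\nabla_pU_0=0,
\]
where $p,q$ range over $1,2$. Its leading matrix is $\mathsf A=\operatorname{diag}(G^{00},-G^{pq})>0$, and differentiating any coefficient produces a factor $\ve$ or $\delta\le\ve$. For $k\ge4$ and a weight $\chi(T,S)\ge0$, the standard energy computation therefore gives
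\begin{equation}\label{std}
\frac{dE_k}{dT}\les\ve E_k+\sum_{|\alpha|\le k}\int(|\chi_T|+|\chi_S|)\,|\p_{S,\theta}^\alpha U|^2\,dSd\theta,\qquad
E_k=\sum_{|\alpha|\le k}\int\chi\,\mathsf A\,\p_{S,\theta}^\alpha U\cdot\p_{S,\theta}^\alpha U\,dSd\theta,
\end{equation}
as long as $\p_{S,\theta}^\alpha U=O(1)$ on $\operatorname{supp}\chi$ for $|\alpha|\le k-2$.

Fix $\sigma$, put $\xi=T-\sigma S$, and define the profile
\begin{equation}\label{F}
F(\xi,\theta)=\frac\kappa2\Big(\Phi_0(-\sigma\xi,\omega)+\frac1\A\int_{-\infty}^\xi\Phi_1(-\sigma s,\omega)\,ds\Big).
\end{equation}
Both $f$ and $F$ vanish for $\xi\le-1$, and $F_\xi=0$ for $\xi\ge1$. Since $F_{\xi\xi}=-\frac\kappa{2\A}\C_\sigma(-\sigma\xi,\omega)$, we have
\begin{equation}\label{m}
m:=\max(-F_{\xi\xi})=\frac\kappa{2\A}\max\C_\sigma\ge0,\qquad\text{and}\qquad\frac\eta m=\A\bar x_\sigma\ \text{ if }m>0.
\end{equation}

The next lemma says that a pulse varies slowly along $L=\p_T+\sigma\p_S$ once the other pulse has left it. The idea comes from \cite[Theorem 2.1]{DXY}; we include a proof.

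\begin{lemma}\label{local}
Fix $k$. For small $\delta$, \eqref{f} has a smooth solution for $0\le T\le6$, bounded in $C^k$ uniformly in $\delta$. In the region $\mathcal Z=\{0\le T\le6,\ T+\sigma S\ge1\}$,
\[
|\p^\alpha(f-F)|\les\ve,\qquad|L^l\p^\alpha f|\les\ve^l\qquad(l+|\alpha|\le k).
\]
\end{lemma}

\begin{proof}
Use \eqref{std} with $\chi=1$, Sobolev's inequality and (H). A continuity argument gives existence on $[0,6]$, with uniform bounds for any fixed number of derivatives. The $T$-derivatives are read off from the equation.

Let $\underline L=\p_T-\sigma\p_S$. Then \eqref{f} has the form
\[
\underline LLf=f_{TT}-f_{SS}=\ve R_0(\ve,\eta,r,\p f,\p^2f)
\]
with $R_0$ smooth. By Duhamel's formula, $f$ differs by $O(\ve)$ in $C^k$ from the solution of $f_{TT}=f_{SS}$ with the same data. By d'Alembert's formula, that solution equals $F$ in $\mathcal Z$.

Put $Z=\ve^{-1}L$, so that $Zr=\sigma\eta$. Suppose that $Z^{l'}\p^\alpha f=O(1)$ in $\mathcal Z$ for $l'\le l$ and $|\alpha|\le N$. Then $\underline LZ^{l+1}\p^\alpha f=Z^l\p^\alpha R_0=O(1)$ there for $|\alpha|\le N-2$. The backward integral lines of $\underline L$ stay in $\mathcal Z$ and reach $T=0$ outside the support of the data. Integration along them gives $Z^{l+1}\p^\alpha f=O(1)$. Induction on $l$, starting from $N=2k$, completes the proof.
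\end{proof}

\subsection{Slow variables and introduction of the new unknown $W$}

To absorb the cylindrical spreading, define $\tau$, $\beta$ and $\psi$ by
\begin{equation}\label{slow}
t=\eta\tau+\frac\sigma4\eta^2\tau^2,\qquad\beta=\sqrt{1+\sigma t}=1+\frac\sigma2\eta\tau,\qquad f=\beta^{-1}\psi(\tau,\xi,\theta).
\end{equation}
With $\bar D=(\p_\tau,\p_\xi,h\p_\theta)$, we have
\begin{equation}\label{nab}
r=\beta^2-\sigma\delta\xi,\qquad L=\ve\beta^{-1}\p_\tau,\qquad
\nabla=n\,\p_\xi+(\ve\beta^{-1}\bar D_0,\ 0,\ \sqrt\ve\,\bar D_2).
\end{equation}
Write $G(r,\ve U)=G(r,0)+\ve G_1(\ve,r,U)$ and $B(r,\ve U)=B(r,0)+\ve B_1(\ve,r,U)$, with $G_1,B_1$ smooth. Multiplying \eqref{f} by $\beta^2/\ve$ gives $\E[\psi]=0$, where
\begin{equation}\label{E}
\begin{split}
\E[\psi]={}&2\psi_{\tau\xi}+\beta^2G_1^{ij}\nabla_i\nabla_jf-\beta r^{-2}\bar D_2^2\psi\\
&+\ve\Big\{\beta^2(\beta^{-1}\p_\tau)^2f+\frac{\eta^2\xi}{r\beta}\psi_\xi-\eta\beta^2B_1^i\nabla_if\Big\}.
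\end{split}
\end{equation}
By \eqref{gn} and \eqref{nab}, the second term equals $2\psi_\xi\psi_{\xi\xi}$ at $\ve=0$. The principal symbol of $\E$ is $H=\ve^{-1}\beta G$. It is a positive multiple of $g$, has signature $(+,-,-)$, and satisfies
\begin{equation}\label{H00}
H(d\tau,d\tau)=\ve\beta^{-1}G^{00}>0.
\end{equation}

We now pass from $\psi(\tau,\xi,\theta)$ to $W(\tau,u,\theta)$ by
\begin{equation}\label{ct}
\xi=u+\tau W_u,\qquad\psi=W+\frac\tau2W_u^2,\qquad J=1+\tau W_{uu}.
\end{equation}
If $J>0$, these formulas define $\psi$ from $W$. Taking differentials, we find
\begin{equation}\label{dpsi}
d\psi=\Big(W_\tau-\frac12W_u^2\Big)d\tau+W_u\,d\xi+W_\theta\,d\theta.
\end{equation}
Conversely, if $1-\tau\psi_{\xi\xi}>0$, then $W$ is recovered from $u=\xi-\tau\psi_\xi$ and $W=\psi-\frac\tau2\psi_\xi^2$, and $J^{-1}=1-\tau\psi_{\xi\xi}$.

Let $D=(\p_\tau,\p_u,h\p_\theta)$ in the coordinates $(\tau,u,\theta)$. Then $J\bar D_1=D_1$, and $J\bar D_i=JD_i-(D_i\xi)D_1$ for $i=0,2$. By \eqref{dpsi}, every $J\bar D_i\bar D_j\psi$ is therefore a polynomial in $\tau$, $DW$ and $D^2W$. In particular,
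\begin{equation}\label{second}
J\psi_{\xi\xi}=W_{uu},\qquad J(\psi_{\tau\xi}+\psi_\xi\psi_{\xi\xi})=W_{\tau u},\qquad
J\bar D_2^2\psi=JD_2^2W-\tau(D_2W_u)^2.
\end{equation}
Since $\E$ is affine in the second derivatives of $\psi$, the expression $\N[W]:=J\E[\psi]$ contains no negative power of $J$. From \eqref{nab}, \eqref{E} and \eqref{second} we obtain two descriptions of it, according to whether $h\p_\theta$ is written out or kept as $D_2$.

\begin{itemize}
\item[(N1)] $\N[W]=2W_{\tau u}+\ve R(\ve,\eta,\tau,u,W,\p W,\p^2W)$, with $R$ smooth.
\item[(N2)] $\N[W]$ is a smooth function of $(\sqrt\ve,\eta,\tau,u,W,DW,D^2W)$. At $\sqrt\ve=\eta=0$ this function is $2W_{\tau u}-JD_2^2W+\tau(D_2W_u)^2$.
\end{itemize}
Both hold for small $\ve,\eta$, with the other arguments in any fixed bounded set. Neither requires a lower bound for $J$.

Let $a^{ij}D_iD_j$, with $a^{ij}=a^{ji}$, be the second order part of the linearization of $\N$ at $W$. We write $a(dw,dw')=a^{ij}D_iwD_jw'$.

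\begin{lemma}\label{symbol}
If $\N[W]=0$ and $J>0$, then $a=JH$ as quadratic forms on covectors. In particular, $a$ has signature $(+,-,-)$ and $a^{00}=\ve\beta^{-1}JG^{00}>0$.
\end{lemma}

\begin{proof}
Apply \eqref{ct} locally to $W^s=W+s\dot W$, obtaining $\xi^s$, $\psi^s$ and $J^s$. The parameter $s$ enters \eqref{dpsi} in the same way as $\theta$. Hence $\p_s\psi^s$, taken at fixed $(\tau,\xi,\theta)$, equals $\dot W$. Now differentiate
\[
\N[W^s]=J^s\,\E[\psi^s](\tau,\xi^s,\theta)
\]
at $s=0$. Since $\E[\psi]$ vanishes identically, the variations of $J^s$ and $\xi^s$ contribute nothing. Thus $\N'[W]\dot W=J\E'[\psi]\dot W$ for every $\dot W$. Compare the principal symbols and use \eqref{H00}.
\end{proof}

\begin{lemma}\label{init}
For small $\delta$, the local solution defines a smooth $W$ with $J>0$ on $\{5\le T\le6,\ -2\le u\le4\}$. On this set, $W=0$ for $u\le-1$, and $\|W-F(u,\theta)\|_{C^8}\les\ve$.
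\end{lemma}

\begin{proof}
The set $\{5\le T\le6,\ -2\le\xi\le5\}$ lies in $\mathcal Z$, and $\tau=O(\ve)$ on it. By Lemma \ref{local} and $\p_\tau=\beta\ve^{-1}L$, any fixed number of derivatives of $\psi$ are $O(1)$ there. So $1-\tau\psi_{\xi\xi}=1+O(\ve)$, and $W$ is well defined, with the same kind of bounds. It vanishes for $u\le-1$ because $\psi$ vanishes for $\xi\le-1$.

Since $\psi-F$, $\xi-u$ and $\psi-W$ are $O(\ve)$ together with their $(u,\theta)$-derivatives, so is $W-F(u,\theta)$. Finally, (N1) gives $W_{\tau u}=O(\ve)$ in $C^8$. Integrating from $u=-1$, we get $W_\tau=O(\ve)$ in $C^8$.
\end{proof}

\section{Bootstrap assumptions and energy estimates}\label{S3}

From now on $F=F(u,\theta)$, and $\tau_0=O(\ve)$ is the value of $\tau$ at $T=5$. Fix $\bar\tau$ such that $m\bar\tau\ge2$ for each sign $\sigma$ with $m>0$. Then fix $b>0$ such that
\begin{equation}\label{b}
2b\bar\tau\le1,\qquad2b\bar\tau^2\|F_{uuu}\|_{L^\infty}\le1.
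\end{equation}
For $\tau_0<\tau_1\le\bar\tau$, set
\[
\ell=u+b\tau,\qquad\Omega_{\tau_1}=\{\tau_0\le\tau\le\tau_1,\ u\ge-2,\ \ell\le4,\ \theta\in\mathbb S\},
\]
and let $\Sigma_\tau$ be the section of this set at time $\tau$. The sections shrink as $\tau$ increases, and each contains $\{-2\le u\le7/2\}$.

The bootstrap assumption is that the function of Lemma \ref{init} extends to a smooth solution of $\N[W]=0$ on $\Omega_{\tau_1}$, with
\begin{equation}\label{BA}
W=0\ \text{ for }u\le-1,\qquad J>0,\qquad\|W-F\|_{C^5(\Omega_{\tau_1})}\le\sqrt\ve.
\end{equation}
Define
\[
J_0=1+\tau F_{uu},\qquad a_0^{ij}D_iD_j=2\p_\tau\p_u-J_0D_2^2.
\]
Under \eqref{BA}, both $D_2^2W$ and $D_2W_u$ are $O(h)$ in $C^3$. Hence (N2) gives
\begin{equation}\label{close}
\|a-a_0\|_{C^3(\Omega_{\tau_1})}\les\sqrt\ve+\eta,\qquad J_0\ge-\bar\tau\sqrt\ve\ \text{ on }\Omega_{\tau_1}.
\end{equation}

\subsection{The linear estimate}

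\begin{lemma}\label{energy}
For each $K>0$ there are $\varsigma,C>0$, depending only on $K,F,\bar\tau,b$, with the following property. Let $0<h\le1$. Let $a$ be a smooth symmetric matrix on $\Omega=\Omega_{\tau_1}$, of signature $(+,-,-)$, and suppose that on $\Omega$
\[
a^{00}>0,\qquad\|a-a_0\|_{C^1}\le\varsigma,\qquad J_0\ge-\varsigma.
\]
If a smooth vector-valued function $z$ vanishes for $u\le-1$ and satisfies
\begin{equation}\label{ineq}
|a^{ij}D_iD_jz|\le K(|z|+|Dz|+\ve),
\end{equation}
then
\[
\int_\Omega(|z|^2+|Dz|^2)\le C\ve^2+C\int_{\Sigma_{\tau_0}}(|z|^2+|Dz|^2).
\]
\end{lemma}

\begin{proof}
We compute with one component of $z$, and sum over the components at the end. Let $(\ell_i)=D\ell=(b,1,0)$, and put
\[
V^i=a^{ij}\ell_j,\qquad V=V^iD_i,\qquad P^i=2(Vz)\,a^{ij}D_jz-V^i\big(a(dz,dz)-z^2\big).
\]
Then
\begin{equation}\label{div}
D_i(e^{-\lambda\ell}P^i)=e^{-\lambda\ell}\big(2(Vz)\,a^{ij}D_iD_jz+Q-\lambda\ell_iP^i\big),
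\end{equation}
where $Q$ is the following quadratic form in $(z,Dz)$:
\[
Q=2(Vz)\big(z+(D_ia^{ij})D_jz\big)+2a^{ij}(D_iV^k)D_jzD_kz-(D_iV^i)\big(a(dz,dz)-z^2\big)-(Va^{ij})D_izD_jz.
\]

\smallskip
\noindent{\bf Step 1. The interior terms.}
Let $\Lambda=24\bar\tau K^2$. We claim that, for a large $\lambda$ and then a small $\varsigma$,
\begin{equation}\label{pos}
\lambda\ell_iP^i-Q\ge\frac1{4\bar\tau}(z^2+|Dz|^2)+\Lambda(Vz)^2.
\end{equation}
First take $a=a_0$. Then $V=\p_\tau+b\p_u$, and
\begin{align*}
\ell_iP^i&=2z_\tau^2+2b^2z_u^2+2bJ_0(D_2z)^2+2bz^2,\\
Q&=2(Vz)\big(z-(D_2J_0)D_2z\big)+(VJ_0)(D_2z)^2.
\end{align*}
Regard $(z,Dz)$ as a vector in $\mathbb R^4$, and consider the compact set
\[
0\le\tau\le\bar\tau,\quad-2\le u\le4,\quad\theta\in\mathbb S,\quad0\le h\le1,\quad J_0\ge0,\quad z^2+|Dz|^2=1.
\]
On this set $\ell_iP^i\ge0$, with equality only if $z=z_\tau=z_u=0$ and $J_0=0$. At such a point $Vz=0$ and $F_{uu}=-1/\tau$, so \eqref{b} gives
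\[
-Q=-VJ_0=\frac1\tau-b\tau F_{uuu}\ge\frac1{2\bar\tau}.
\]
Thus \eqref{pos} holds strictly, for every $\lambda\ge0$, in a fixed neighborhood of the zeros of $\ell_iP^i$ in this set. On the rest of the set $\ell_iP^i$ has a positive lower bound, so \eqref{pos} holds strictly there once $\lambda$ is large.

Fix such a $\lambda$. Both sides of \eqref{pos} are continuous in $(a,Da,z,Dz)$. By compactness, the inequality persists when $J_0\ge-\varsigma$ and $\|a-a_0\|_{C^1}\le\varsigma$ with $\varsigma$ small. The claim follows by homogeneity.

\smallskip
\noindent{\bf Step 2. The boundary terms.}
We have $a(d\tau,d\tau)>0$, $a(d\ell,d\ell)=2b+O(\varsigma)$ and $a(d\tau,d\ell)=1+O(\varsigma)$. So, for small $\varsigma$, the covectors $d\tau$ and $d\ell$ are timelike and lie in the same cone. For any two such covectors $N,N'$ and any covector $\zeta$, the positivity of the energy-momentum tensor gives
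\[
2a(N,\zeta)\,a(N',\zeta)-a(N,N')\,a(\zeta,\zeta)\ge0.
\]
Hence $P^0\ge0$ and $\ell_iP^i\ge0$. These are the outward fluxes through $\tau=\tau_1$ and $\ell=4$. There is no flux through $u=-2$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
By \eqref{ineq} and the choice of $\Lambda$,
\[
2|Vz|\,|a^{ij}D_iD_jz|\le\Lambda|Vz|^2+\frac1{8\bar\tau}(|z|^2+|Dz|^2+\ve^2).
\]
Sum \eqref{div} over the components and integrate over $\Omega$. Steps 1 and 2 yield
\[
\frac1{8\bar\tau}\int_\Omega e^{-\lambda\ell}(|z|^2+|Dz|^2)\le\frac{\ve^2}{8\bar\tau}\int_\Omega e^{-\lambda\ell}+\int_{\Sigma_{\tau_0}}e^{-\lambda\ell}P^0.
\]
Since $-2\le\ell\le4$, the lemma follows.
\end{proof}

\subsection{Closure of the bootstrap assumptions}

\begin{proposition}\label{closure}
For small $\delta$, \eqref{BA} implies $\|W-F\|_{C^5(\Omega_{\tau_1})}\le C\ve$. Neither $C$ nor the required smallness of $\delta$ depends on $\tau_1$ or on $\min J$.
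\end{proposition}

\begin{proof}
Put $w=W-F$, $\mathbf w=(w,Dw,D^2w)$ and $z=(\p^\alpha w)_{|\alpha|\le7}$. Since $h\le1$ and $D$ commutes with $\p$,
\begin{equation}\label{low}
|\p^\alpha\mathbf w|\les|z|+|Dz|\quad(|\alpha|\le6),\qquad\qquad|\p^\alpha\mathbf w|\les1\quad(|\alpha|\le3),
\end{equation}
where the second bound uses \eqref{BA}. We claim that
\begin{equation}\label{comm}
|a^{ij}D_iD_j\p^\alpha w|\les|z|+|Dz|+\ve\qquad(|\alpha|\le7).
\end{equation}
For $|\alpha|\le6$ this follows from \eqref{low}. For $|\alpha|=7$, write the equation as
\[
\mathcal M(\tau,u,\theta,\mathbf w):=\N[F+w]-\N[F]=-\N[F].
\]
The right side is $O(\ve)$ in $C^7$ by (N1), because $F_\tau=0$. By (N2), each derivative of $\mathcal M$ is bounded uniformly in $\delta$. Also $\mathcal M(\cdot,0)=0$.

Apply $\p^\alpha$ and use the chain rule. There are three kinds of terms.
\begin{itemize}
\item The term in which no derivative falls on $\mathbf w$ is $O(|\mathbf w|)$.
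\item The term $\mathcal M_{\mathbf w}\p^\alpha\mathbf w$ equals $a^{ij}D_iD_j\p^\alpha w+O(|z|+|Dz|)$.
\item Every other term is a bounded coefficient times a product $\p^{\alpha_1}\mathbf w\cdots\p^{\alpha_l}\mathbf w$, with $l\ge1$, each order at most $6$, and total order at most $7$. At most one factor has order above $3$, so the product is $O(|z|+|Dz|)$ by \eqref{low}.
\end{itemize}
This proves \eqref{comm}, that is, \eqref{ineq} with $K$ independent of $\delta$ and $\tau_1$.

For small $\delta$, Lemma \ref{symbol} and \eqref{close} supply the other hypotheses of Lemma \ref{energy}. Together with Lemma \ref{init}, that lemma gives $\int_{\Omega_{\tau_1}}(|z|^2+|Dz|^2)\les\ve^2$. Since the sections shrink,
\[
\int_{\Sigma_\tau}|z|^2\le\int_{\Sigma_{\tau_0}}|z|^2+2\int_{\Omega_{\tau_1}}|z||z_\tau|\les\ve^2\qquad(\tau_0\le\tau\le\tau_1).
\]
The embedding $H^2(\Sigma_\tau)\subset L^\infty(\Sigma_\tau)$ has a uniform constant, so $\|w\|_{C^5}\les\ve$.
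\end{proof}

\section{Analysis of $J$ and $\mu$, and shock formation}\label{S4}

This section proves Theorem \ref{main}. Suppose that \eqref{BA} holds. Then \eqref{ct} and \eqref{slow} give a smooth solution $\phi$ on the image of $\Omega_{\tau_1}$. We extend it by zero to $\xi\le-2$ and join it to the local solution on $0\le t\le5\delta$. By Lemma \ref{symbol} and Step 2 in the proof of Lemma \ref{energy}, the resulting region is a domain of determinacy. So $W$ is unique, by (H).

Let $\tau^*$ be the supremum of all $\tau_1\le\bar\tau$ for which the bootstrap assumption holds. Then $\tau^*>\tau_0$ by Lemma \ref{init}, and Proposition \ref{closure} gives
\begin{equation}\label{final}
\|W-F\|_{C^5}\les\ve\qquad\text{for }\tau_0\le\tau<\tau^*.
\end{equation}
In particular, $W$ extends as a $C^4$ function to $\Omega_{\tau^*}$, and
\begin{equation}\label{minJ}
\min_{\Sigma_\tau}J=1-m\tau+O(\ve)\qquad(\tau_0\le\tau\le\tau^*).
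\end{equation}

\medskip
\noindent{\bf Step 1. If $\tau^*<\bar\tau$, then $J$ has a zero on $\Sigma_{\tau^*}$.}
Suppose not, and keep $\delta$ fixed. Then $J$ has a positive lower bound on $\Omega_{\tau^*}$. By \eqref{dpsi} and \eqref{final}, $\phi$ is bounded in $C^5$, and $|\phi|+|\p\phi|\les\ve$.

At a time $\tau_1<\tau^*$, the solution $\phi$ is defined on one side of a curve that is $C^1$-close to the unit circle. Extend its Cauchy data to $\mathbb R^2$ by Stein's operator \cite[Chapter VI]{St}, and multiply by a fixed cutoff equal to $1$ for $r\le2$. That operator is bounded on every $W^{k,\infty}$, with a norm depending only on $k$ and the Lipschitz character of the domain. So the new data are smooth, satisfy $|\p\phi|\les\ve$, and have $\p\phi$ bounded in $H^3$ uniformly in $\tau_1$.

By (H), if $\tau_1$ is close to $\tau^*$, the solution with these data is smooth beyond $\tau^*$. It agrees with $\phi$ in the old region and vanishes for $\xi\le-1$. On the image of $\Sigma_{\tau^*}$ we have $1-\tau\psi_{\xi\xi}=J^{-1}>0$. The inverse of \eqref{ct} therefore extends $W$ smoothly to a neighborhood of $\Sigma_{\tau^*}$. By \eqref{final} and continuity, \eqref{BA} holds slightly beyond $\tau^*$, which is a contradiction.

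\medskip
\noindent{\bf Step 2. The shock distance.}
Let $m>0$. Since $J\ge0$ on $\Omega_{\tau^*}$, \eqref{minJ} gives $\tau^*\le1/m+O(\ve)<\bar\tau$. By Step 1, $J(\tau^*,u^*,\theta^*)=0$ for some $(u^*,\theta^*)$. Then \eqref{minJ} gives $\tau^*=1/m+O(\ve)$. By \eqref{slow} and \eqref{m}, the corresponding $x^3$-distance is
\[
X_\sigma=\frac1\A\Big(\eta\tau^*+\frac\sigma4(\eta\tau^*)^2\Big)=\bar x_\sigma+\frac{\sigma\A}4\,\bar x_\sigma^2+O(\delta),
\]
which is \eqref{X}.

For $u\ge1$ we have $F_u=0$, so $\xi=u+O(\ve)$. Also $\xi$ increases with $u$. Hence the region constructed contains $\mathcal D_\sigma=\{0\le x^3<X_\sigma,\ \xi\le3\}$. Moreover $|u^*|<1$, because $J=1+O(\ve)$ for $|u|\ge1$. So the curve $\Gamma=\{u=u^*,\ \theta=\theta^*\}$ lies in $|\xi|\le2$.

\medskip
\noindent{\bf Step 3. The flow stays bounded and its gradient blows up.}
By \eqref{nab}, \eqref{dpsi} and \eqref{final},
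\begin{equation}\label{gradf}
\nabla f=\beta^{-1}W_u\,n+O(\ve)\quad\text{in $C^4$, in the variables }(\tau,u,\theta).
\end{equation}
Together with Lemma \ref{local} and the formula for $c^2$ in \eqref{pot}, this proves (i). It also gives, in $C^1$,
\[
v_r=-\frac{\sigma\ve}{\kappa\beta}W_u,\qquad
c^2(\rho)=c_0^2-\frac{(\gamma-1)q_0\A\,\ve}{\kappa\beta}W_u+O(\ve^2).
\]
Now $\p_r=-\sigma\delta^{-1}J^{-1}\p_u$. Along $\Gamma$ we have $J\to0$ and $W_{uu}=(J-1)/\tau\to-1/\tau^*$. Thus $|\p_rv_r|$ and $|\p_r\rho|$ are comparable to $\delta^{\nu-2}J^{-1}$ near the end of $\Gamma$, and both tend to infinity.

\medskip
\noindent{\bf Step 4. The characteristic surfaces collapse.}
Put $\mathfrak u=\delta\tilde u$. By Lemma \ref{symbol}, the eikonal problem in \eqref{mu} becomes
\[
a(d\tilde u,d\tilde u)=0,\qquad\tilde u|_{\tau=\tau_0}=u+\tau_0W_u=u+O(\ve)\ \text{ in }C^4.
\]
By \eqref{close} and $h\to0$, the form $a(d\tilde u,d\tilde u)$ differs from $2\tilde u_\tau\tilde u_u$ by a quadratic form in $\p\tilde u$ whose coefficients are $o(1)$ in $C^3$. Extend these coefficients to all $u\in\mathbb R$ with the same smallness.

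Near $\p\tilde u=(0,1,0)$, the implicit function theorem puts the equation in the form
\[
\tilde u_\tau=\mathcal H(\tau,u,\theta,\tilde u_u,\tilde u_\theta),\qquad\|\mathcal H\|_{C^3}=o(1).
\]
Its characteristic flow is $C^1$-close to the identity on the bounded interval $[\tau_0,\tau^*)$. So the method of characteristics gives a solution on this whole interval, with $\p\tilde u=(0,1,0)+o(1)$. Along the characteristics $\ell$ increases, and $u$ is constant where $-2\le u\le-1$. Hence the extension does not affect $\tilde u$ in $\Omega_{\tau^*}$.

It follows that $a(d\tau,d\tilde u)=1+o(1)$. Using $dt=\eta\beta\,d\tau$ and Lemma \ref{symbol}, we obtain, uniformly for $\tau<\tau^*$,
\[
\mu=\frac{a(dt,dt)}{a(dt,d\mathfrak u)}=\frac{\beta a^{00}}{\ve\,a(d\tau,d\tilde u)}=\frac{G^{00}J}{a(d\tau,d\tilde u)}=(1+o(1))J.
\]
Therefore $\mu\to0$ along $\Gamma$, and (ii) is proved.

\medskip
Finally, \eqref{X} gives $X_\sigma=(1+o(1))\bar x_\sigma$, while the ratio $x_\sigma(s_0,\omega_0)/\bar x_\sigma=\max\C_\sigma/\C_\sigma(s_0,\omega_0)$ is independent of $\delta$. This yields the last assertions of Theorem \ref{main} and completes its proof.\hfill$\square$

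\section{The flow between the two pulses}\label{S5}

We finish by showing that no singularity appears earlier elsewhere. Put $X_\sigma=\infty$ if $\max\C_\sigma=0$.

\begin{proposition}\label{life}
Under the assumptions of Theorem \ref{main} and for small $\delta$, the largest slab on which \eqref{pot}--\eqref{data} has a smooth solution is $0\le x^3<\min(X_+,X_-)$.
\end{proposition}

\begin{proof}
By Theorem \ref{main} and uniqueness, the slab cannot be larger. Let $T^*=\A\min(X_+,X_-)/\delta$, so that $T^*\les\ve^{-1}$. If $m=0$ for one sign, then \eqref{minJ} and Step 1 of Section \ref{S4} give $\tau^*=\bar\tau$ for that sign. So for both signs the construction of Section \ref{S4} covers $5\le T<T^*$. By uniqueness, it describes the solution in $|S|\ge T-3$ as long as the latter exists.

In the two strips $2\le T-|S|\le3$ we have $F_u=0$ and $J=1+O(\ve)$. By \eqref{final} and \eqref{gradf}, $U=\nabla f$ is $O(\ve)$ in $C^4$ there. Apply \eqref{std} with $k=4$ and $\chi=\chi_0(T-|S|)$, where $\chi_0\ge0$ is smooth, vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. Lemma \ref{local} gives $E_4(5)\les\ve^2$. As long as $|\p_{S,\theta}^\alpha U|\le1$ for $|\alpha|\le2$ in $|S|\le T-3$, we obtain
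\[
\frac{dE_4}{dT}\les\ve E_4+\ve^2,\qquad\text{and hence}\qquad E_4\les\ve\quad(T<T^*).
\]
Sobolev's inequality improves the assumed bound to $O(\sqrt\ve)$. By continuity and (H), the solution is smooth on the whole plane for all $T<T^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} S. Alinhac, Blowup of small data solutions for a quasilinear wave equation in two space dimensions, Ann. of Math. 149 (1999), 97--127.
\bibitem{A2} S. Alinhac, Blowup of small data solutions for a class of quasilinear wave equations in two space dimensions, II, Acta Math. 182 (1999), 1--23.
\bibitem{Ch1} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional Fluids}, EMS, Z\"urich, 2007.
\bibitem{Ch2} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, EMS, Z\"urich, 2009.
\bibitem{DXY} B. Ding, Z. Xin, H. Yin, Shock formation for 3D steady supersonic flows with general short pulse data, arXiv:2608.24599.
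\bibitem{DXY2} B. Ding, Z. Xin, H. Yin, Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data, arXiv:2610.18358.
\bibitem{GKE} T. Grava, C. Klein, J. Eggers, Shock formation in the dispersionless Kadomtsev--Petviashvili equation, Nonlinearity 29 (2016); arXiv:1505.06453.
\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.
\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang, P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.
\bibitem{Ly} V. V. Lychagin, Contact geometry and non-linear second-order differential equations, Russian Math. Surveys 34 (1979), no.~1, 149--180.
\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.
\bibitem{MS} S. V. Manakov, P. M. Santini, On the solutions of the dKP equation: the nonlinear Riemann Hilbert problem, longtime behaviour, implicit solutions and wave breaking, J. Phys. A 41 (2008), 055204.
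\bibitem{MY} S. Miao, P. Yu, On the formation of shocks for quasilinear wave equations, Invent. Math. 207 (2017), 697--831.
\bibitem{SV} S. Shkoller, V. Vicol, The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions, Invent. Math. 237 (2024); arXiv:2310.08564.
\bibitem{Sp} J. Speck, \emph{Shock Formation in Small-Data Solutions to 3D Quasilinear Wave Equations}, AMS, Providence, 2016.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
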